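\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of Ni's theorem on surgeries\\ in product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that a knot in a thickened surface has a diagram with at most
one crossing if some nontrivial surgery on it gives back the product, and
he found the possible slopes. We give a short proof of this theorem by
comparing the Thurston norms of two surface bundles.
\end{abstract}

\section{Introduction}

Which knots in a $3$--manifold have a nontrivial surgery that leaves the
manifold unchanged? In $S^3$ the answer is the unknot, by Gordon and
Luecke \cite{GL}. For the product of a surface with $I=[0,1]$ the answer
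was found by Ni \cite{Ni}. His theorem has since been applied to fibred
links \cite{BIRS,R} and to fibred Dehn fillings \cite{NW}. The purpose of
this paper is to give a simpler proof of it. As in \cite{Ni}, surfaces and
$3$--manifolds are understood to be oriented.

\begin{thm}[Ni]\label{thm:Main}
Let $F$ be a compact surface and let $K\subset F\times I$ be a knot with
exterior $N$ and meridian $\mu$. Let $\alpha\ne\mu$ be a slope whose Dehn
filling $N(\alpha)$ satisfies
$$(N(\alpha),\partial F\times I)\cong(F\times I,\partial F\times I).$$
Then $K$ has a diagram on $F$ with at most one crossing.

Let $\lambda_b$ be the blackboard frame of a diagram of $K$ with the
fewest crossings. If this diagram has no crossing, then
$\alpha=\mu+n\lambda_b$ for some integer $n$. If it has one crossing, then
$\alpha=\lambda_b$.
\end{thm}

We call $(K,\alpha)$ a {\it product surgery} if it satisfies the
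hypothesis of the theorem. Three results on Dehn surgery enter the proof:
the theorem of Gordon and Luecke, Gabai's theorem on knots in solid tori
\cite{GSurg}, and Gabai's theorem on the Thurston norm of Dehn fillings
\cite{G2}. All three are also used in \cite{Ni}.

We keep Ni's plan, which is to close $F\times I$ and $N(\alpha)$ up to
surface bundles, to reduce to the case where $F$ is an annulus or a pair
of pants, and in the latter case to find a class of norm one. The
simplifications are the following.

\begin{itemize}
\item The reduction in \cite{Ni} first treats satellite knots, then
constructs taut sutured manifold decompositions with prescribed boundary,
and then compares the Euler classes of the foliations they induce. Here
none of these steps occurs. It is enough to know that the Thurston norm is
linear near a fibre, and to perform one cut-and-paste
(Lemma~\ref{lem:TwoSurfaces}). That lemma is a version in $F\times S^1$ of
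\cite[Lemma~3.6]{Ni2}, whose idea is due to Gabai \cite{G3}, and we prove
it in full.

\item For a pair of pants, \cite{Ni} computes the mapping class induced by
the surgery, exhibits a sutured manifold that is not taut, and applies the
classification of norm-reducing surgeries \cite[Theorem~1.4]{Ni2}. We
observe instead that the class of norm one gives a nonseparating disk in
the genus two handlebody $F\times I$ which misses $K$. The knot is then
the core of the complementary solid torus, and its diagram can be read
off.

\item For an annulus, a count of crossings replaces the determination of
the surgery slopes of $1$--bridge braids.
\end{itemize}

The proof is an induction in which $F\times I$ is cut along vertical
annuli and disks. This scheme is taken from the work of Scharlemann and
Thompson \cite{ST} on surgeries that make $F\times0$ compressible.

Section~2 states the results we quote. Section~3 treats knots in a ball
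and knots in a thickened annulus. Section~4 contains the inductive step.
Section~5 treats the pair of pants and finishes the proof.

\section{Preliminaries}

We may assume that $F$ is connected. Homology and cohomology have integer
coefficients unless stated otherwise.

\subsection{Surfaces in products}

We use two standard facts from Waldhausen \cite[Section~3]{W}. First,
disjoint connected incompressible surfaces in $F\times\mathbb R$, each
homologous to $\pm F$ and with boundary isotopic to $\partial F\times0$,
are simultaneously isotopic to level surfaces. Second, an incompressible
annulus in $F\times I$ with one boundary circle on each end is isotopic to
a vertical annulus $C\times I$, and a properly embedded disk meeting each
end in one arc is isotopic to a vertical disk.

A {\it wall} is a surface $C\times I$, where $C\subset F$ is a
nonseparating simple closed curve or a nonseparating properly embedded
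arc.

\begin{lem}\label{lem:CutCap}
A product surgery remains a product surgery if a component of $\partial F$
is capped off with a disk, or if $F\times I$ is cut along a wall disjoint
from $K$.
\end{lem}
\begin{proof}
Capping off attaches $D^2\times I$ to the product $N(\alpha)$ along one of
its vertical boundary annuli, so the result is a product. A wall disjoint
from $K$ persists in $N(\alpha)$, where it is isotopic to a vertical
surface by the second fact above. So cutting along it gives a product.
\end{proof}

\subsection{The Thurston norm}

For a compact surface $S$, let $\chi_-(S)$ be the sum of
$\max\{0,-\chi(S_i)\}$ over its components $S_i$. Let $M$ be a compact
$3$--manifold whose boundary is a possibly empty union of tori. The {\it
Thurston norm} of $z\in H^1(M)$ is the least value of $\chi_-$ on properly
embedded surfaces dual to $z$. It extends to a seminorm on
$H^1(M;\mathbb R)$.

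\begin{thm}[{Thurston \cite[Theorem~3]{T}}]\label{thm:Thurston}
If $M$ fibres over $S^1$ with fibre $F$ and $\chi(F)<0$, then the class
dual to $F$ has norm $|\chi(F)|$, and the norm agrees with a linear
function on a neighborhood of this class.
\end{thm}

In $F\times S^1$, classes pulled back from $F$ are dual to unions of
annuli and tori, so they have norm zero. Hence, if $\chi(F)\le0$ and
$\omega=\mathrm{point}\times S^1$,
\begin{equation}\label{eq:ProdNorm}
\text{the norm of $z\in H^1(F\times S^1)$ is }|z(\omega)|\cdot|\chi(F)|.
\end{equation}

A surface has {\it coherent boundary} if it meets each torus of
$\partial M$ in a possibly empty family of essential curves with parallel
orientations. Capping off boundary curves with disks and annuli shows that
every class has a norm minimizing surface with coherent boundary. We call
such a surface {\it taut} if none of its components is null-homologous.
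When $\chi(F)\le0$, the manifold $F\times S^1$ is irreducible with
incompressible boundary, so a taut surface in it is incompressible and has
no sphere or disk components.

\subsection{Three theorems on Dehn surgery}

\begin{thm}[Gordon--Luecke \cite{GL}]\label{thm:GL}
If a nontrivial surgery on a knot in $S^3$ gives $S^3$, then the knot is
trivial and the slope is $\frac1n$ for some integer $n\ne0$.
\end{thm}

\begin{thm}[{Gabai \cite[Theorem~1.1]{GSurg}}]\label{thm:SolidTorus}
Let $K$ be a knot in $D^2\times S^1$ which does not lie in a ball. If a
nontrivial surgery on $K$ gives a solid torus, then $K$ is a $0$-- or
$1$--bridge braid. That is, $K$ is the core, or it is the closure of a
braid
\begin{equation}\label{eq:Braid}
(\sigma_r\cdots\sigma_1)(\sigma_{w-1}\cdots\sigma_1)^s,
\qquad 0\le r\le w-2,\quad s\in\mathbb Z,
\end{equation}
on $w\ge2$ strands. In particular, if $K$ has winding number one, it is
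the core.
\end{thm}

For the form (\ref{eq:Braid}) of these braids, see \cite{G1bridge} or
\cite[Section~1]{HLV}.

\begin{thm}[{Gabai \cite[Corollary~2.4]{G2}}]\label{thm:Filling}
Let $X$ be a compact irreducible $3$--manifold whose boundary is a union
of tori, and let $T$ be one of these tori. A norm minimizing surface in
$X$ which is disjoint from $T$ is norm minimizing in every Dehn filling of
$X$ along $T$, with at most one exception.
\end{thm}

This form of Gabai's theorem has no atoroidality hypothesis; compare
\cite[Section~1]{BT}.

\section{Warm-up cases}

From now on $(K,\alpha)$ is a product surgery in $F\times I$.

\begin{lem}\label{lem:Ball}
If $K$ lies in a ball, then $K$ has a diagram without crossings and
$\alpha=\mu+n\lambda_b$. In fact $K$ is unknotted in the ball, and
$\lambda_b$ is its Seifert frame.
\end{lem}
\begin{proof}
The surgery turns the ball into a submanifold of $N(\alpha)$ bounded by a
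sphere. Since $N(\alpha)\cong F\times I$ embeds in $S^3$, this submanifold
is again a ball. Now apply Theorem~\ref{thm:GL}.
\end{proof}

This covers every knot when $F$ is a disk or a sphere. Next let $F$ be an
annulus. Capping off one boundary component embeds $F\times I$ in a ball.
Let $\lambda$ be the Seifert frame of $K$ in that ball.

\begin{lem}\label{lem:Annulus}
Let $F$ be an annulus, and suppose that $K$ does not lie in a ball in
$F\times I$. Then either $K$ is the core and $\alpha=\mu+n\lambda_b$, or
$K$ is the closure of a $2$--braid $\sigma_1^{\epsilon}$ with
$\epsilon=\pm1$. For any diagram of $K$ of the latter form,
$\alpha=\lambda+\epsilon\mu=\lambda_b$.
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:CutCap} and \ref{lem:Ball}, $K$ becomes unknotted after
capping off, and $\alpha=\mu+n\lambda$ with $n\ne0$. If $K$ is the core,
then $\lambda=\lambda_b$ and we are done.

Otherwise $K$ is the closure of a braid (\ref{eq:Braid}). This word is
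positive if $s\ge0$. If $s<0$, its first $r$ letters cancel and leave a
negative word, as noted in \cite[Section~1]{HLV}. In both cases the
resulting word has length $\ell=|r+s(w-1)|$, so its closure has genus
$(\ell-w+1)/2$ by Stallings \cite{S}. Hence $\ell=w-1$, which forces $r=0$
and $s=\epsilon=\pm1$.

So $K$ is the $(w,\epsilon)$--cable of the core. Its exterior $N$ is
Seifert fibred over an annulus with one singular fibre, of order $w$, and
the regular fibres have slope $\lambda+\epsilon w\mu$ on $K$. Filling
along this slope creates a lens space summand, and filling at distance at
least two from it creates a second singular fibre. As $N(\alpha)$ is a
solid torus, the distance $|1-\epsilon nw|$ must be $1$. Therefore $w=2$
and $n=\epsilon$. Thus $\alpha$ is the slope $\lambda+\epsilon\mu$, which
is the blackboard frame because the writhe is $\epsilon$.
\end{proof}

\section{Comparing Thurston norms}

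In this section and the next, until the final proof, we assume that $K$
does not lie in a ball. In particular $\chi(F)\le0$.

Glue $F\times0$ to $F\times1$ by the identity. This turns $F\times I$, $N$
and $N(\alpha)$ into manifolds $Y=F\times S^1$, $X$ and $Y'$. Thus $Y$ and
$Y'$ are two Dehn fillings of $X$ along the torus $T$ around $K$, and both
fibre over $S^1$ with fibre $F$. Let $x$ and $x'$ be their Thurston norms.
The manifold $X$ is irreducible, since $Y$ is irreducible and a ball in
$Y$ containing $K$ would lift to $F\times\mathbb R$.

Write $H^1(Y)=\mathbb Zt\oplus H^1(F)$, where $t$ is dual to the fibre,
and put
$$\mathcal V=\{h\in H^1(F)\mid h([K])=0\}.$$
A class in $\mathbb Zt\oplus\mathcal V$ restricts to a class on $X$ which
vanishes on $H_1(T)$. This extends uniquely over $Y'$, and we denote the
extension by the same symbol. By (\ref{eq:ProdNorm}),
$x(mt+h)=m|\chi(F)|$ for $m\ge0$. Also $x'(t)=|\chi(F)|$.

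\begin{lem}\label{lem:Miss}
Let $z=mt+h$ with $m\ge1$ and $h\in\mathcal V$. If $x'(z)\le x(z)$, then
$z$ is dual to a taut surface in $Y$ which is disjoint from $K$.
\end{lem}
\begin{proof}
Take a norm minimizing surface $S\subset X$ dual to $z$, with coherent
boundary. It misses $T$, because $z$ vanishes on $H_1(T)$. By
Theorem~\ref{thm:Filling}, $\chi_-(S)$ equals $x(z)$ or $x'(z)$, so it is
at most $x(z)$. Now discard the components of $S$ that are null-homologous
in $Y$.
\end{proof}

\begin{lem}\label{lem:TwoSurfaces}
Suppose there are $m\ge1$ and $0\ne h\in\mathcal V$ such that
$$x'(mt+h)\le m|\chi(F)|\quad\text{and}\quad x'(mt-h)\le m|\chi(F)|.$$
Then $K$ can be isotoped off a wall.
\end{lem}
\begin{proof}
Lemma~\ref{lem:Miss} gives taut surfaces $S_\pm\subset Y$, dual to
$mt\pm h$ and disjoint from $K$. By isotopies in $X$, make them transverse
to each other, with boundaries positively transverse to the circles
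$\mathrm{point}\times S^1$ in $\partial Y$. The surfaces are
incompressible and $X$ is irreducible, so we may also assume that no
circle of $S_+\cap S_-$ bounds a disk in either of them.

Let $\Sigma\subset X$ be the oriented cut-and-paste of $S_+$ and $S_-$. It
is assembled from {\it patches}, the pieces into which $S_+\cap S_-$ cuts
the two surfaces. It is dual to $2mt$, and $\chi(\Sigma)=2m\chi(F)$. Its
boundary is still positively transverse to the circles, hence coherent, so
no component of $\Sigma$ is a disk. No patch of a closed component is a
disk, so no component is a sphere.

Since $t$ vanishes on loops in $\Sigma$, each component of $\Sigma$ lifts
to $F\times\mathbb R$, and is therefore homologous to $0$ or to $\pm F$.
Call it {\it horizontal} in the second case. There are at least $2m$
horizontal components, each with $\chi\le\chi(F)$, and the other
components have $\chi\le0$. As the total is $2m\chi(F)$, every horizontal
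component has $\chi=\chi(F)$ and every other component has $\chi=0$. Thus
the horizontal components are taut. The others are tori, because a
null-homologous surface with coherent boundary is closed.

Now replace all these surfaces by their preimages in $F\times\mathbb R$,
and keep only the original copy $K\subset F\times I$ of the knot. The
horizontal components are isotopic to levels. So $K$ lies in a product
region $W\cong F\times I$ between two consecutive ones.

Each circle or arc $\delta$ of $S_+\cap S_-$ leaves behind a small band
$\delta\times I$ joining the two sheets of $\Sigma$ near $\delta$. Up to a
small isotopy, $S_+$ is the union of its patches and these bands. Push the
patches of $S_+$ that lie on the two ends of $W$ slightly out of $W$. Then
$A=S_+\cap W$ consists of the bands in $W$ and of patches lying on torus
components of $\Sigma$. Such a patch is an annulus or a whole torus, since
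no patch on a torus is a disk. A band along an arc is attached only to
horizontal components. Hence each component of $A$ is an annulus, a torus,
or a single band along an arc.

The surface $A$ is dual to $h\ne0$ in $H^1(W)=H^1(F)$, so some component
$A_0$ is dual to a nonzero class. Then $A_0$ meets each end of $W$ in a
homologically nontrivial $1$--manifold, which must be a single
nonseparating circle or arc. So $A_0$ is isotopic to a vertical surface in
$W$, and it is disjoint from $K$. An isotopy of $F\times\mathbb R$ which
takes $W$ to $F\times I$ and $A_0$ to a wall moves $K$ as required.
\end{proof}

\begin{prop}\label{prop:Wall}
If $F$ is neither an annulus nor a pair of pants, then $K$ can be isotoped
off a wall.
\end{prop}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:TwoSurfaces}. Suppose first that
$b_1(F)\ge3$, so that $\chi(F)<0$ and $\mathcal V$ has rank at least two.
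By Theorem~\ref{thm:Thurston}, $x'$ agrees near $t$ with a linear
function. This function is rational, as $x'$ is an integer on integral
classes, so it vanishes on some nonzero $h\in\mathcal V$. Then
$x'(mt\pm h)=m|\chi(F)|$ for large $m$.

Otherwise $F$ is a torus or a once-punctured torus. A primitive class
$h\in\mathcal V$ is dual in $F$ to an oriented simple closed curve, which
is unique up to isotopy. Since $h$ extends over $Y'$, the monodromy of
$Y'$ preserves this curve up to isotopy. The curve therefore sweeps out a
torus in $Y'$, dual to $h+jt$ for some integer $j$. If $F$ is closed, then
$x'(t)=0$. If not, the torus misses a circle
$\omega\subset\partial Y'=\partial Y$, so $j=(h+jt)(\omega)=0$. In both
cases $x'(h)=0$, and hence $x'(t\pm h)\le|\chi(F)|$.
\end{proof}

\section{Knots in a thickened pair of pants}

Let $F$ be a pair of pants. Orient its boundary components $a,b,c$ so that
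$a+b+c=0$ in $H_1(F)$. In the next two lemmas we assume that $K$ cannot be
isotoped off a wall. The class in the first lemma, and the use of capping
off to find it, come from \cite[Section~5]{Ni}.

\begin{lem}\label{lem:NormOne}
The boundary components can be labelled so that $[K]=a-b$. One of the two
generators $h$ of $\mathcal V$ then satisfies $x'(t+h)=1$.
\end{lem}
\begin{proof}
The monodromy of $Y'$ preserves each boundary component of $F$, so it is
freely isotopic to the identity, and $Y'\cong F\times S^1$. Let $\omega'$
be the circle factor of this product, with $t(\omega')=1$. Let
$\omega_a\subset a\times S^1$ and $\omega_b\subset b\times S^1$ be circle
factors of $Y$. Moving $\omega'$ into these two boundary tori gives
integers $p,q$ with
\begin{equation}\label{eq:Fibre}
\omega'=\omega_a+pa=\omega_b+qb\quad\text{in }H_1(Y').
\end{equation}
So for every $h\in\mathcal V$ we have, using (\ref{eq:ProdNorm}),
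\begin{equation}\label{eq:NewNorm}
p\,h(a)=q\,h(b),\qquad x'(t+h)=|1+p\,h(a)|.
\end{equation}

If $[K]$ were a multiple of $a$, possibly zero, there would be a nonzero
$h\in\mathcal V$ with $h(a)=0$. Then $x'(t\pm h)=1$, and
Lemma~\ref{lem:TwoSurfaces} would move $K$ off a wall. The same holds for
$b$ and $c$. Thus $[K]=ia+jb$ with $i$, $j$ and $i-j$ all nonzero. Up to
sign, these are the winding numbers of $K$ after capping off $b$, $a$ and
$c$ respectively. By Lemmas~\ref{lem:CutCap} and \ref{lem:Annulus}, each
is $\pm1$ or $\pm2$, so their absolute values are $1,1,2$ in some order.
After relabelling, $[K]=a-b$. The generators of $\mathcal V$ now have
$h(a)=h(b)=\pm1$, so $p=q$ by (\ref{eq:NewNorm}).

To find $p$, cap off $c$, in $X$ and in $Y'$. In the first homology of the
new knot exterior,
$$b=-a,\qquad\lambda=2a,\qquad\omega_a-\omega_b=\pm2\mu.$$
The second relation holds because $K$ has winding number two and both
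$\lambda$ and $a$ have linking number zero with $K$. The third comes from
the annulus $(\text{arc from $a$ to $b$})\times S^1$, which meets $K$
twice algebraically. By Lemma~\ref{lem:Annulus}, the surgery adds the
relation $\mu=\pm\lambda$, and so $\omega_a-\omega_b=\pm4a$. On the other
hand, (\ref{eq:Fibre}) gives $\omega_a-\omega_b=-2pa$. The capped off $Y'$
is $\text{annulus}\times S^1$, where $a$ has infinite order. Hence
$p=\pm2$. Choose the generator $h$ with $p\,h(a)=-2$, and apply
(\ref{eq:NewNorm}).
\end{proof}

\begin{lem}\label{lem:Pants}
The knot $K$ has a diagram with one crossing whose two loops are parallel
to $a$ and $b$. For this diagram, $\alpha=\lambda_b$.
\end{lem}
\begin{proof}
{\it Step 1: a disk disjoint from $K$.} Let $h$ be as in
Lemma~\ref{lem:NormOne}. By Lemma~\ref{lem:Miss}, $t+h$ is dual to a taut
surface in $Y$ with $\chi_-=1$ which misses $K$. Its boundary is coherent
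and $(t+h)(\omega)=1$. So after an isotopy the boundary is the graph of a
covering map $f\colon\partial F\to S^1$, whose degrees on $a,b,c$ are
$\pm(1,1,-2)$. A component of the surface which meets one boundary torus
has intersection number one with $\omega$, so it meets all three. This
component $P$ has three boundary circles and $\chi_-(P)\le1$, so it is a
pair of pants.

The boundaries of $P$ and $F\times0$ meet once on $a$, once on $b$, and
twice with the same sign on $c$. The two ends of an arc of intersection
have opposite signs. Hence $P\cap(F\times0)$ contains exactly two arcs: an
arc $u$ from $b$ to $c$ and an arc $v$ from $a$ to $c$. These arcs cut
each of the two pairs of pants into a disk. So any circles of intersection
bound disks in both surfaces, and can be removed by an isotopy of $P$ in
the irreducible manifold $X$. Cutting $Y$ along $F\times0$ now turns $P$
into a properly embedded disk $D\subset F\times I$ disjoint from $K$.

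\smallskip
{\it Step 2: the complement of the disk.} Cut $F$ along $u\cup v$ to get
an octagon $O$. On each of the four sides of $O$ that come from
$\partial F$, the map $f$ lifts to a homeomorphism onto $I$. Since its
degrees on $b$ and $c$ have opposite signs, $f$ increases towards the same
side of $u$ at both ends of $u$. So the lifts equal $0$ at both ends of
one copy $u_0\subset\partial O$ of $u$, and equal $1$ at both ends of the
other copy $u_1$. Define $v_0$ and $v_1$ in the same way. The subscripts
$0$ and $1$ alternate around $\partial O$.

Extend the lifts to a function $g\colon O\to I$, with $g=i$ on
$u_i\cup v_i$ and $0<g<1$ in the interior. The graph of $g$ is a disk in
$F\times I$ with the same boundary as $D$. Since $F\times I$ is
irreducible, after an ambient isotopy we may assume that this graph is
$D$.

Cutting $F\times I$ along $D$ therefore leaves the ball above the graph
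and the ball below it, glued along the two disks $u\times I$ and
$v\times I$. This is a solid torus $U$. Its core is the union of two arcs.
One lies at height $(1+g)/2$ over the chord of $O$ joining the midpoints
of $u_0$ and $v_0$. The other lies at height $g/2$ over the chord joining
the midpoints of $u_1$ and $v_1$. The two chords cross exactly once. So
the core of $U$ has a diagram with one crossing, in which the loop through
$u$ is parallel to $b$ and the loop through $v$ is parallel to $a$.

\smallskip
{\it Step 3: $K$ is the core.} Shrink $U$ slightly into the interior of
$F\times I$. It contains $K$ with winding number one, since $[K]=a-b$ is
primitive. The surgery turns $U$ into a submanifold $U'$ of the handlebody
$N(\alpha)$. The torus $\partial U'$ compresses in this handlebody, so
$U'$ is a solid torus or lies in a ball. The boundary of such a ball would
be a sphere in $N$ separating $T$ from $\partial(F\times I)$, and then $K$
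would lie in a ball. So $U'$ is a solid torus, and $K$ is the core of $U$
by Theorem~\ref{thm:SolidTorus}.

Finally, capping off $c$ turns the diagram of Step~2 into the closure of
$\sigma_1^{\pm1}$ in an annulus. Hence $\alpha=\lambda_b$ by
Lemma~\ref{lem:Annulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $(K,\alpha)$ be any product surgery. We claim that $K$ has either
\begin{itemize}
\item[(i)] a diagram without crossings, with $\alpha=\mu+n\lambda_b$, or
\item[(ii)] a diagram with one crossing, both of whose loops are
homotopically nontrivial in $F$, with $\alpha=\lambda_b$.
\end{itemize}
We use induction on $\mathrm{genus}(F)+b_1(F)$. By Lemmas~\ref{lem:Ball}
and \ref{lem:Annulus}, we may assume that $K$ does not lie in a ball and
that $F$ is not an annulus. If $K$ can be isotoped off a wall, cut along
the wall. The new surface is $\pi_1$--injective in $F$ and has smaller
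$\mathrm{genus}+b_1$, so the claim follows from Lemma~\ref{lem:CutCap} and
the induction hypothesis. Otherwise $F$ is a pair of pants by
Proposition~\ref{prop:Wall}, and Lemma~\ref{lem:Pants} gives (ii).

It remains to see that this diagram has the fewest crossings, and that any
other minimal diagram has the same blackboard frame. The blackboard frames
of two diagrams of $K$ differ by the difference of their writhes, which
settles case (i). For case (ii), add up the signs of those crossings of a
diagram which divide it into two homotopically nontrivial loops. This sum
is unchanged by Reidemeister moves (compare Fiedler \cite{F}), and for our
diagram it is the writhe $\pm1$. So every diagram of $K$ has a crossing,
and all diagrams of $K$ with one crossing have the same writhe.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} K. L. Baker, S. A. Taylor, {\it Dehn filling and the Thurston
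norm}, J. Differential Geom. 112 (2019), 391--409.

\bibitem{BIRS} D. Buck, K. Ishihara, M. Rathbun, K. Shimokawa, {\it Band
surgeries and crossing changes between fibered links}, J. Lond. Math. Soc.
(2) 94 (2016), 557--582.

\bibitem{F} T. Fiedler, {\it A small state sum for knots}, Topology 32
(1993), 281--294.

\bibitem{G2} D. Gabai, {\it Foliations and the topology of $3$--manifolds.
II}, J. Differential Geom. 26 (1987), 461--478.

\bibitem{G3} D. Gabai, {\it Foliations and the topology of $3$--manifolds.
III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{GSurg} D. Gabai, {\it Surgery on knots in solid tori}, Topology
28 (1989), 1--6.

\bibitem{G1bridge} D. Gabai, {\it $1$--bridge braids in solid tori},
Topology Appl. 37 (1990), 221--235.

\bibitem{GL} C. McA. Gordon, J. Luecke, {\it Knots are determined by their
complements}, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem{HLV} J. Hom, T. Lidman, F. Vafaee, {\it Berge--Gabai knots and
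L--space satellite operations}, Algebr. Geom. Topol. 14 (2014),
3745--3763.

\bibitem{Ni2} Y. Ni, {\it Dehn surgeries that yield fibred
$3$--manifolds}, Math. Ann. 344 (2009), 863--876.

\bibitem{Ni} Y. Ni, {\it Dehn surgeries on knots in product manifolds}, J.
Topol. 4 (2011), 799--816; arXiv:1001.5242.

\bibitem{NW} Y. Ni, Z. Wang, {\it On the fiberedness of surgery
$3$--manifolds}, preprint (2026), arXiv:2606.29268.

\bibitem{R} C. Rogers, {\it Cosmetic two-strand twists on fibered knots},
preprint (2019), arXiv:1908.05701.

\bibitem{ST} M. Scharlemann, A. Thompson, {\it Surgery on a knot in
$(\text{surface}\times I)$}, Algebr. Geom. Topol. 9 (2009), 1825--1835.

\bibitem{S} J. Stallings, {\it Constructions of fibred knots and links},
Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc. (1978), 55--60.

\bibitem{T} W. P. Thurston, {\it A norm for the homology of
$3$--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

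\bibitem{W} F. Waldhausen, {\it On irreducible $3$--manifolds which are
sufficiently large}, Ann. of Math. (2) 87 (1968), 56--88.

\end{thebibliography}

\end{document}
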